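\documentclass[preprintnumbers,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Or}{{\cal O}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{A proof of intermingled basins in coupled Lorenz systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Lorenz oscillators linearly coupled through $z$ can synchronize or
antisynchronize, and simulations indicate that the two basins are intermingled.
We prove intermingling, with no unverified hypothesis, for strongly coupled
Lorenz oscillators with an arbitrarily weak cubic damping. For the classical
equations at strong coupling, we prove that it follows from the negativity of
the transversal Lyapunov exponent alone. The same implication holds at every
coupling strength $\varepsilon\ge0.4$ for generic symmetric oscillators close to
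the classical one. Trajectories pass from one attractor to the other through the
saddle that the two share. This saddle also makes both attractors Lyapunov
unstable at every coupling, and bounds the scaling exponent of the escaping
fraction by one.
\end{abstract}

\maketitle

\section{Introduction}

The Lorenz equations \cite{lorenz}
\begin{equation}
\label{lorenz}
\dot x=\alpha(y-x),\quad \dot y=\beta x-y-xz,\quad \dot z=-\gamma z+xy,
\end{equation}
with $\alpha=10$, $\beta=28$ and $\gamma=8/3$, have a chaotic attractor, as was
proved by Tucker \cite{tucker}. They are invariant under
$R(x,y,z)=(-x,-y,z)$. Two copies coupled through $z$ can therefore lock in two
ways: their states may become equal (synchronization) or images of each other
under $R$ (antisynchronization).

Whether the outcome can be predicted depends on the basins of these two states.
A basin of positive volume is riddled if it has holes of positive volume near
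each of its points, and two basins are intermingled if each is riddled by the
other \cite{alexander}. For an attractor in an invariant subspace, the usual
test is that the typical transversal Lyapunov exponent $\lambda_\perp$ be
negative while some embedded orbit is transversely unstable \cite{ott,ashwin}.
This test is local. It indicates that some nearby trajectories are expelled, but
it does not tell where they go. The global step was carried out by Kan
\cite{kan} for maps of a cylinder, and later for other skew products
\cite{keller,fh}, most recently by Fakhari, Homburg and van Strien \cite{fhs}.
In those systems an autonomous chaotic variable drives the others. Mutually
coupled oscillators have no such variable.

For coupled Lorenz systems, riddling was suggested by Kim {\it et al.}
\cite{kim} and analyzed in a piecewise linear model by Verg\`es {\it et al.}
\cite{verges}. The closest work to ours is that of Camargo, Viana and Anteneodo
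\cite{cva}. They found numerically that $\lambda_\perp<0$ for coupling strengths
$0.714<\varepsilon<3.061$, with a further change of sign at large $\varepsilon$,
and gave numerical evidence of intermingling in the former interval. They left
open whether a small range of strong stability survives near
$\varepsilon\simeq1$. Simulations at other Lorenz parameters were reported in
Ref.~\cite{wontchui}. We know of no proof of intermingling for these equations
or for small perturbations of them.

Here we give such a proof (Theorem \ref{main}). Let $F_0$ be the vector field
(\ref{lorenz}), and let
\begin{equation}
\label{Fk}
F_k=F_0-k\,(x^2+y^2)\,(x,y,0).
\end{equation}
For every small $k>0$, two oscillators $F_k$ with the linear coupling of
Ref.~\cite{cva} have intermingled basins at all large $\varepsilon$. For $F_0$
itself the same holds at every large $\varepsilon$ with $\lambda_\perp<0$. For
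generic symmetric fields near $F_0$, the inequality $\lambda_\perp<0$ suffices
at every $\varepsilon\ge0.4$, which covers the interval above. We use Tucker's
computer-assisted theorem and no other computation. In particular, we do not
determine the sign of $\lambda_\perp$ for $F_0$.

Section \ref{sec:system} introduces the coupled system and the known facts that
we need. Section \ref{sec:basins} relates each basin to the stable manifold of a
periodic orbit. Intermingling is proved in Section \ref{sec:riddling}, and a
bound for the scaling of the escaping fraction in Section \ref{sec:scaling}. We
close with the questions that remain open.

\section{Coupled Lorenz systems}
\label{sec:system}

With $P_i=(x_i,y_i,z_i)$ and $e_3=(0,0,1)$, we study
\begin{equation}
\label{coupled}
\begin{array}{l}
\dot P_1=F(P_1)+\varepsilon(z_2-z_1)e_3,\\[2pt]
\dot P_2=F(P_2)+\varepsilon(z_1-z_2)e_3,
\end{array}
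\qquad \varepsilon\ge0 .
\end{equation}
Let $E=x^2+y^2+(z-\alpha-\beta)^2$. For $F=F_0$, the sum $E(P_1)+E(P_2)$
decreases wherever it is large, and the coupling adds
$-2\varepsilon(z_1-z_2)^2$ to its derivative. We take as phase space a large
absorbing ball $E(P_1)+E(P_2)<E_0$. We let $F$ range over a small $C^\infty$
neighborhood ${\cal U}$ of $F_0$ among the $R$-symmetric fields on $E\le E_0$,
so that the ball stays forward invariant. The flows of $F$ and of
(\ref{coupled}) are $\phi_t$ and $\Phi_t$. The letters $c,C$ denote positive
constants that may change from line to line, and $\asymp$ means equality up to
such factors.

In the variables $P=(P_1+P_2)/2$ and $\xi=(P_2-P_1)/2$,
\begin{equation}
\label{new}
\dot P=F(P)+O(|\xi|^2),\qquad \dot\xi=N(P,\xi)\,\xi,
\end{equation}
where $N=\frac12\int_{-1}^1DF(P+s\xi)\,ds-2\varepsilon e_3e_3^T$. Replacing
$P_1$ by $RP_1$ is a symmetry of (\ref{coupled}). Hence the variables
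$\hat P=(RP_1+P_2)/2$ and $\hat\xi=(P_2-RP_1)/2$ also obey Eqs.~(\ref{new}). The
invariant subspaces ${\cal M}_s=\{\xi=0\}$ and ${\cal M}_a=\{\hat\xi=0\}$ are
the images of $\iota_sP=(P,P)$ and $\iota_aP=(RP,P)$. We write $\iota$ for
either map.

The following properties of one oscillator are known, and hold throughout
${\cal U}$.

(L1) There is a compact trapping region ${\cal T}$ with a transitive attractor
${\cal A}$. Its only equilibrium $O$ has eigenvalues $\lambda_u$, $-\lambda_s$
(along the $z$ axis) and $-\lambda_{ss}$. For $F_0$,
$\lambda_u\approx11.828$, $\lambda_s=8/3$ and $\lambda_{ss}\approx22.828$. We
put $\rho=\lambda_s/\lambda_u$. On ${\cal T}$ there is a continuous invariant
contracting line field $E^s$, and
\[
J_t:=|\det D\phi_t|\,/\,\|D\phi_t|_{E^s}\|\ge c\,e^{ct}
\]
\cite{tucker,am}.

(L2) There is a compact symmetric section $\Sigma\subset{\cal T}$, with
${\cal A}\cap\Sigma$ in its interior. Orbit segments in ${\cal T}$ that avoid
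$\Sigma$ spend only a bounded time outside any given neighborhood of $O$. There
is a $C^1$ submersion $\pi$ of $\Sigma$ onto an interval $I$, whose level sets
(leaves) are uniformly contracted by the return map $g$. This map is defined off
the leaf $\Gamma=\pi^{-1}(0)$, whose orbits tend to $O$ tangentially to the $z$
axis. It has a strictly invariant cone field transverse to the leaves. Moreover
$\pi g=f\pi$, where $f$ is $C^1$ off $0$ and
\begin{equation}
\label{f}
|f'(s)|\asymp|s|^{\rho-1},\qquad |(f^j)'|\ge c\,e^{cj}.
\end{equation}
The extreme values $f(0^\pm)$ are approached only as $s\to0$. The map $f$ is
locally eventually onto, so the preimages of $0$, and those of any periodic
orbit, are dense in $I$ \cite{tucker,lmp,am}.

(L3) ${\cal A}$ is the support of an ergodic hyperbolic measure $\mu$ with
absolutely continuous conditional measures on two-dimensional unstable manifolds
\cite{appv}. This natural measure is a weak limit of measures on periodic orbits
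\cite{closing}.

At the time $t$ of the $j$th return of a point $w\in\Sigma$, we have
\begin{equation}
\label{Jf}
J_t(w)\asymp|(f^j)'(\pi w)| .
\end{equation}
Indeed, $J_t$ is the Jacobian on $\mathbb R^3/E^s$, and $D\phi_t$ sends $F$ to
$F$.

Let $M_t(p)$ be the fundamental matrix of $N$ along the orbit of
$p\in\mathbb R^6$. On ${\cal M}_s$ we have $D\Phi_t=D\phi_t\oplus M_t$. For an
ergodic measure $\nu$ on ${\cal A}$, define
\[
\lambda_\perp(\nu)=\inf_{t>0}\frac1t\!\int\!\ln\|M_t\circ\iota_s\|\,d\nu,\quad
\chi(\nu)=\!\int\!\ln J_1\,d\nu,
\]
and let $\lambda_\perp=\lambda_\perp(\mu)$. Note that $\chi(\nu)>0$. A periodic
orbit $\Or\subset{\cal A}$ is {\it transversely stable} if its measure $\nu$ has
$\lambda_\perp(\nu)<0$. Its stable manifold $W^s(\iota\Or)$ is then a
hypersurface in $\mathbb R^6$.

We call $q>0$ {\it admissible} if, for some $T>0$,
\begin{equation}
\label{adm}
\|D\Phi_T(\iota P)\|<J_T(P)^q\quad\mbox{for all }P\in{\cal T}.
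\end{equation}
All large $q$ are admissible, by (L1). If $q$ is admissible,
\begin{equation}
\label{shadow}
|\Phi_tp-\iota\phi_tP|\le C\,J_t(P)^q\,|p-\iota P|
\end{equation}
whenever the right side is below a fixed constant. For $t=T$ this holds with
$C=1$, because (\ref{adm}) is strict. The general case follows by iteration,
since $J_{t'}\le CJ_t$ for $t'\le t$.

To verify (\ref{adm}) we use the semi-uniform ergodic theorem \cite{schreiber}.
It states that a continuous subadditive family on a compact space, whose growth
rate is negative for every ergodic measure, is negative everywhere at large
times. Thus $q$ is admissible if, for every ergodic $\nu$, the top exponents of
$D\phi_t$ and $M_t$ are below $q\chi(\nu)$. The top exponent of $D\phi_t$ is
$\chi(\nu)$ if $\nu\ne\delta_O$, because the flow direction has exponent zero.
For $\nu=\delta_O$, both top exponents equal $\lambda_u=q_*\chi(\delta_O)$,
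where $q_*=1/(1-\rho)\approx1.29$.

\section{Basins of attraction}
\label{sec:basins}

The basin ${\cal B}_s$ is the set of initial conditions for which the time
averages of all continuous functions converge to their averages under the copy
of $\mu$ in ${\cal M}_s$. The basin ${\cal B}_a$ is defined likewise. They are
disjoint. We call them {\it intermingled} if every open set that meets one of
them meets both in sets of positive volume.

Our basic tool says that a connected set lying close to an invariant subspace,
compared with its length, must meet a stable manifold. A continuum is a compact
connected metric space.

\begin{lemma}
\label{cross}
Let $\Or$ be transversely stable, $q$ admissible, $q'>q$ and $L_n\to0$. Let
$p_n:{\cal C}_n\to\mathbb R^6$ and $w_n:{\cal C}_n\to\Sigma$ be continuous maps
on continua. Suppose that $\pi w_n({\cal C}_n)$ contains an interval of length
$L_n>0$ and that $|p_n-\iota w_n|\le CL_n^{q'}$. Then $p_n({\cal C}_n)$ meets
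$W^s(\iota\Or)$ for infinitely many $n$.
\end{lemma}

{\it Proof.} Fix $q''\in(q,q')$ and a small $\tau>0$. There is $r>0$ such that
every closed interval $K\subset I$ with $|K|\le r$ contains a closed interval
$K'\not\ni0$ with
\begin{equation}
\label{step}
|f(K')|\ge e^{-C\tau}D^{1-\tau}|K|,\qquad D=\max_{K'}|f'|,
\end{equation}
where $C$ does not depend on $\tau$. To see this for $K$ near $0$, let $K'$ be
the quarter of $K$ farthest from $0$. Then (\ref{f}) gives $|f(K')|\ge cD|K|$,
and $D$ is so large that $cD^\tau\ge1$. Away from $0$, take $K'=K$, and use that
$\ln|f'|$ is uniformly continuous there and bounded below on $I$.

Start from the interval of length $L_n$ and apply (\ref{step}) repeatedly. Let
$\Pi_j$ be the product of the first $j$ factors $D$. It bounds $|(f^j)'|$ at the
points that have been kept, so $\Pi_j\ge ce^{cj}$. The $j$th image therefore has
length at least $c\,\Pi_j^{1-C\tau}L_n$, and it exceeds $r$ at some first
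$j=j_n$. Since $I$ is bounded, for small $\tau$ we get
\begin{equation}
\label{cost}
\Pi_{j_n}^{\,q}\le CL_n^{-q''}.
\end{equation}

Along a subsequence these last images contain a common open interval. Pick in it
a preimage $s_*$ of $\pi w_*$, where $w_*\in\Or\cap\Sigma$. Let $V$ be a small
ball about $\iota w_*$, which the local manifold $W^s(\iota\Or)$ cuts in two.
Leaves are contracted, so there is $i$ with $f^is_*=\pi w_*$ and
$\iota g^i\pi^{-1}(s_*)\subset V$. For a short closed interval $K_*$ centered at
$s_*$, the map $\iota g^i$ sends $\pi^{-1}(K_*)$ into $V$. It sends the two end
leaves to compact sets on opposite sides of the stable manifold.

A continuum that is mapped onto an interval has a subcontinuum mapped onto any
given closed subinterval. So ${\cal C}_n$ has a subcontinuum of kept points that
$f^{j_n}\pi w_n$ maps onto $K_*$. On it, let $t$ be the time of the return
number $j_n+i$ of $w_n$, which is a continuous function. By (\ref{Jf}),
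(\ref{shadow}) and (\ref{cost}),
\[
|\Phi_tp_n-\iota g^{j_n+i}w_n|\le CL_n^{q'-q''}\to0 .
\]
For large $n$ the points $\Phi_tp_n$ thus form a connected subset of $V$ with
points on both sides of the stable manifold. \fin

As in Kan's argument \cite{kan}, we now reduce the study of the basins to that
of stable manifolds.

\begin{lemma}
\label{basin}
If $\lambda_\perp<0$, transversely stable periodic orbits exist. For any such
$\Or$:

(i) every open set meeting $W^s(\iota_s\Or)$ meets ${\cal B}_s$ in positive
volume;

(ii) on ${\cal B}_s$ the difference $\xi(t)$ decays exponentially, and
${\cal B}_s$ lies in the closure of $W^s(\iota_s\Or)$.

The same holds for ${\cal B}_a$, with $\iota_a$ and $\hat\xi$.
\end{lemma}

{\it Proof.} Being an infimum of continuous functions, $\lambda_\perp(\nu)$ is
upper semicontinuous. The first claim follows from (L3).

(i) In $\mathbb R^6$ the natural measure has one positive, one zero and four
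negative exponents. By Pesin theory \cite{ps}, its four-dimensional stable
manifolds form absolutely continuous laminations over compact sets of measure
arbitrarily close to one. They are transverse to the unstable manifolds in (L3).
It follows that, for $\mu$-almost every $P$, the five-dimensional weak stable
manifold $H_P$ of $\iota_sP$ lies in the support of the volume restricted to
${\cal B}_s$.

Since $\mu$ has full support, we may take such a $P\in\Sigma$ so close to $\Or$
that its leaf crosses a local unstable curve of $\Or$. The copy of this leaf in
${\cal M}_s$ lies in $H_P$. The curve is transverse to $H_P$, because its
tangent vector grows exponentially. By the inclination lemma, backward images of
$H_P$ accumulate on all of $W^s(\iota_s\Or)$. The support is closed and
invariant, which proves (i).

(ii) Choose $T$ such that $a=T^{-1}\ln\|M_T\|$ has mean $-4b<0$ under the
natural measure. Splitting time into blocks of length $T$ and averaging over
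their offset gives
\begin{equation}
\label{blocks}
\|M_{t-t'}(\Phi_{t'}p)\|\le C\exp\int_{t'}^{t}a(\Phi_\tau p)\,d\tau .
\end{equation}
Let $p\in{\cal B}_s$. Then $|\xi(t)|\le e^{-4bt+o(t)}$. The forcing of $P$ in
(\ref{new}) tends to zero, and $P(t)$ keeps returning arbitrarily close to the
attractor ${\cal A}$. Hence $P(t)\to{\cal A}$.

Let $t_j$ be the times at which $P(t)$ crosses $\Sigma$, and let
$(w_j,\xi_j)$ be the crossing points. We have $t_{j+1}-t_j=o(t_j)$, since
otherwise (L2) would give $\mu$ an atom at $O$. By Gronwall's inequality this
also implies ${\rm dist}(w_j,\Gamma)\ge e^{-o(t_j)}$.

Fix an admissible $q$ and put $b'=b/(q+1)$. Let $V_j$ be the ball of radius
$e^{-b't_j}$ about $(w_j,\xi_j)$ in $\Sigma\times\mathbb R^3$. For $j\ge j_0$,
with $j_0$ large, the return map is defined on $V_j$ and its $C^2$ norm is
$e^{o(t_j)}$. Its first component is even in $\xi$ and equals $g(w)$ at $\xi=0$.
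Its second is $M_{(j)}\xi$, where $M_{(j)}$ is the fundamental matrix over one
return.

An orbit that stays in the balls $V_j$ follows that of $p$ up to a bounded time
shift. So the integral of $a$ along it is again $-4bt+o(t)$, uniformly. A
tangent vector $(w'_j,\xi'_j)$ along such an orbit satisfies
\[
w'_{j+1}=Dg\,w'_j+r_j,\qquad \xi'_{j+1}=M_{(j)}\xi'_j+\tilde r_j,
\]
with $|r_j|+|\tilde r_j|\le e^{-4bt_j+o(t_j)}(|w'_j|+|\xi'_j|)$. If
$\xi'_{j_0}=0$, summing the second recursion with the help of (\ref{blocks})
gives
\[
|\xi'_n|\le e^{-3bt_n}\max_{j_0\le j<n}(|w'_j|+|\xi'_j|).
\]
Take $w'_{j_0}$ in the cone. Over any fixed number of returns the errors are
exponentially small, while the derivatives of $g$ are subexponential. By
induction, $w'_n$ stays in the cone, $|w'_n|\ge ce^{c(n-j)}|w'_j|$, and
$|\xi'_n|\le|w'_n|$.

Consequently the images of a short segment issuing from
$(w_{j_0},\xi_{j_0})$ in this direction leave $V_n$ at some first $n$, and
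$n\to\infty$ as the segment shrinks. The piece of the $n$th image before its
first exit has $\pi$-length at least $ce^{-b't_n}$, and
$|\xi|\le e^{-3bt_n}$ on it. Lemma \ref{cross}, with $q'=q+1$, shows that
arbitrarily short segments meet $W^s(\iota_s\Or)$. The statements for
${\cal B}_a$ follow by symmetry. \fin

\section{Riddled and intermingled basins}
\label{sec:riddling}

Let $m=\min(\lambda_s+2\varepsilon,\lambda_{ss})$ be the weakest transversal
contraction rate at $O$.

\begin{theorem}
\label{main}
There are finite thresholds $\varepsilon_0(k)$ and a residual set
${\cal G}\subset{\cal U}$ such that ${\cal B}_s$ and ${\cal B}_a$ are
intermingled in each of the following cases.

(a) $F=F_k\in{\cal U}$, $k>0$ and $\varepsilon\ge\varepsilon_0(k)$.

(b) $F=F_0$, $\varepsilon\ge\varepsilon_0(0)$ and $\lambda_\perp<0$.

(c) $F\in{\cal G}$, $\varepsilon\ge0.4$ and $\lambda_\perp<0$.

(d) $F\in{\cal U}$ is analytic, $\lambda_\perp<0$, and either
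\begin{equation}
\label{bunch}
\lambda_\perp(\nu)<(m/\lambda_s)\,\chi(\nu)\quad\mbox{for all ergodic }\nu,
\end{equation}
or $O$ has a homoclinic orbit and $\varepsilon\ge0.4$.
\end{theorem}

By Lemma \ref{basin} and symmetry, once $\lambda_\perp<0$ it suffices to show
that a transversely stable $\Or$ satisfies
\begin{equation}
\label{goal}
W^s(\iota_s\Or)\subset\overline{W^s(\iota_a\Or)} .
\end{equation}
The idea is that two almost synchronized oscillators may arrive at $O$ on
opposite sides of its stable manifold. If they also leave at the same moment,
they leave almost antisynchronized. We first describe this passage, using
standard saddle estimates \cite{shilnikov}.

In $\mathbb R^6$ the saddle $(O,O)$ has the double unstable eigenvalue
$\lambda_u$ and four stable ones. In a small box about it, take coordinates
$u=(u_s,u_a)$ and $\sigma\in\mathbb R^4$, tangent to the eigencoordinates, in
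which the stable manifold is $u=0$, the unstable manifold is $\sigma=0$, and the
flow on the latter is linear. The last requirement can be met because
$(\lambda_u,\lambda_u)$ is nonresonant. The manifolds and the normalized
linearization are unique. Hence the coordinates respect the symmetries, and they
are analytic if $F$ is. We label them so that $u_a$ is odd under the exchange of
the oscillators, $u_a=0$ on ${\cal M}_s$, and $u_s=0$ on ${\cal M}_a$. In the
box,
\[
\dot u=\big(\lambda_u+A(u,\sigma)\big)u,\quad \|A\|\le C|\sigma|,\quad
|\sigma(t)|\le Ce^{-ct}.
\]

Fix $r_0$ much smaller than the box, and a point $p_*\in{\cal M}_s$ in the box
with $u(p_*)=0$. For $p$ near $p_*$ with $u_a(p)=\delta\ne0$ and
$|u_s(p)|\le|\delta|$, put $T=\lambda_u^{-1}\ln(r_0/|\delta|)$. Since $\|A\|$ is
uniformly integrable in time, the orbit stays in the box until time $T$. As
$p\to p_*$,
\begin{equation}
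\label{pass}
u(\Phi_Tp)=r_0\big(\Lambda+o(1)\big)\frac{u(p)}{|\delta|},\qquad
\sigma(\Phi_Tp)\to0 .
\end{equation}
Here $\Lambda$ is the limit of the fundamental matrix of $A$ along the orbit of
$p_*$. It is diagonal, since the exchange fixes that orbit. Both $\Lambda$ and
$\Lambda^{-1}$ are bounded independently of $p_*$.

By (L2), an unstable curve of $\Or$ in $\Sigma$ crosses $\Gamma$ transversally.
We parametrize it near the crossing as $w(s)$, with $\pi w(s)=s$. The next lemma
is the main step.

\begin{lemma}
\label{transfer}
Let $F$ be analytic, $\Or$ transversely stable, and $\lambda_s/2<m'<m$. Let $U$
be an open set meeting $W^s(\iota_s\Or)$. There are numbers $d_n\to0$, continua
${\cal C}_n$, and continuous maps $p_n$ from ${\cal C}_n$ to the forward orbit
of $U$ and $s_n$ from ${\cal C}_n$ to $I$, such that $|s_n|\asymp d_n$, the
interval $s_n({\cal C}_n)$ has length $\asymp d_n$, and
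\begin{equation}
\label{offset}
|p_n-\iota_a\,g(w(s_n))|\le C\,d_n^{\,m'/\lambda_u}.
\end{equation}
\end{lemma}

{\it Proof.} Take the box small in terms of $m-m'$, and let $p_*=\iota_sP_*$ be
a point of the forward orbit of $\iota_sw(0)$ inside it.

{\it Step 1: $\delta$ varies by a definite factor.} Take a hyperplane through
$p_*$ transverse to the flow, and let $S$ be the hypersurface $u_s=0$ in it. The
unstable curve of $\iota_s\Or$ crosses $S$ transversally at $p_*$. The
differential of $u_a|_S$ at $p_*$ is nonzero, because $du_s$ and $du_a$ are
independent and both annihilate the flow direction.

For the Poincar\'e map of $\iota_s\Or$, take analytic coordinates
$(\theta,\zeta)\in\mathbb R\times\mathbb R^4$ whose axes are the unstable and
stable manifolds. Extend the map to complex values. Let $\mathbb B$ be a small
ball in $\mathbb C^4$, in a norm for which the stable block is a contraction. By
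the graph transform, the successive preimages of $S$ are eventually holomorphic
graphs $\theta=\psi_n(\zeta)$ over $\mathbb B$, with $\psi_n\to0$. The
Poincar\'e map sends graph $n+1$ into graph $n$ by a map
$h_n:\mathbb B\to\kappa\mathbb B$, where $\kappa<1$. Here $h_n(0)=0$, and
$Dh_n(0)$ tends to the invertible stable block.

Let $\delta_n(\zeta)$ be the value of $u_a$ with which the point
$(\psi_n(\zeta),\zeta)$ reaches $S$. Then
\[
\delta_{n+1}=\delta_n\circ h_n,\quad \delta_n(0)=0,\quad
|D\delta_n(0)|\ge c\,C_1^{-n}
\]
for some $C_1$. Put $d_n=\sup_{\kappa\mathbb B}|\delta_n|$, which tends to zero.
Cauchy's estimate gives $d_n\ge c\,C_1^{-n}$, so $d_{n-1}\le2C_1d_n$ for
infinitely many $n$. For these $n$,
\[
\sup_{\mathbb B}|\delta_n|\le d_{n-1}\le2C_1d_n .
\]
By Montel's theorem, along a subsequence $\delta_n/d_n$ converges to a
holomorphic function $\Delta$ with $\Delta(0)=0$ and
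$\sup_{\kappa\mathbb B}|\Delta|=1$. Hence $\Delta$ is not constant on any real
open set. We keep only this subsequence.

The forward orbit of $U$ contains a set $\{|\theta|\le c\}\times U_0$, with
$U_0\subset\kappa\mathbb B$ real and open. Choose a closed segment
$\ell\subset U_0$ on which $\Delta$ is nonconstant and has no zero. For
$\zeta\in\ell$, the image of $\{|\theta|\le c\}\times\{\zeta\}$ crosses $S$ with
$u_a=\delta_n(\zeta)$. By the inclination lemma these images converge in $C^1$,
near $p_*$, to the unstable curve, on which $u_a=0$. Parametrize them by
$u_s=\vartheta|\delta_n(\zeta)|$, with $|\vartheta|\le1/2$. We obtain rectangles
of points $p(\zeta,\vartheta)\to p_*$ on which
\begin{equation}
\label{delta}
\delta=u_a(p)=d_n\big(\Delta(\zeta)+o(1)\big).
\end{equation}
By (\ref{pass}), $u_s(\Phi_Tp)$ has opposite signs on the sides
$\vartheta=\pm1/2$. Its zero set therefore contains a continuum ${\cal C}_n$
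joining the other two sides. From now on $p\in{\cal C}_n$.

{\it Step 2: the orbit approaches ${\cal M}_a$.} At the saddle, $N$ is diagonal
with entries $\lambda_u$, $-\lambda_{ss}$ and $-\lambda_s-2\varepsilon$. Split
$\hat\xi=(\hat\xi^u,\hat\xi^s)$ into its unstable and stable parts. The function
$u_s$ vanishes on ${\cal M}_a$ and is tangent to $\hat\xi^u$ at the saddle. So
$u_s-\hat\xi^u$ is bounded by a small multiple of $|\hat\xi|$, and
$u_s(\Phi_Tp)=0$ gives $|\hat\xi^u|\le|\hat\xi^s|$ at time $T$. In a small box
this cone is backward invariant for Eqs.~(\ref{new}), and inside it
$|\hat\xi^s|$ decays at rate at least $m'$. Thus
\begin{equation}
\label{decay}
|\hat\xi(t)|\le Ce^{-m't},\qquad0\le t\le T .
\end{equation}

{\it Step 3: its position along ${\cal M}_a$.} Neither $\lambda_u-\lambda_s$ nor
$\lambda_u-\lambda_{ss}$ is an eigenvalue at $O$. By Belitskii's theorem
\cite{belitskii}, $F$ therefore has $C^1$ linearizing coordinates
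$(X_1,X_2,X_3)$ tangent to the eigencoordinates, with rates
$(\omega_1,\omega_2,\omega_3)=(\lambda_u,-\lambda_{ss},-\lambda_s)$. By
(\ref{new}) and (\ref{decay}), the coordinates of $\hat P(t)$ obey
\[
\dot X_i=\omega_iX_i+O(e^{-2m't}).
\]
Hence $X_2(T)=O(e^{-m'T})$. By (\ref{pass}), $\Phi_Tp$ tends to a point on a
separatrix in ${\cal M}_a$, so $X_1(T)$ has a nonzero limit.

Since $2m'>\lambda_s$, dominated convergence shows that $e^{\lambda_sT}X_3(T)$
tends to the corresponding limit along the orbit of $p_*$. On that orbit
$\hat P$ is the projection of $\phi_tP_*$ on the $z$ axis. The limit is
therefore $X_3(P_*)$, which is nonzero by (L2). So the first integral
$X_3|X_1|^\rho$ takes at $\hat P(T)$ the value
$(c+o(1))X_3(P_*)|\delta|^\rho$.

Carry the arc $w(s)$ to $P_*$ by the flow. There $X_1$ vanishes simply at $s=0$,
and $X_3\to X_3(P_*)$. Thus exactly one small $s=s_n(p)$ gives the same sign of
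$X_1$ and the same first integral as $\hat P(T)$. It depends continuously on
$p$, and $s_n/\delta$ tends to a nonzero constant. With (\ref{delta}), this
gives the claims about $s_n$.

The orbit of $w(s_n)$ passes through a point with coordinates
$\big(X_1(T),O(d_n^{\lambda_{ss}/\lambda_u}),X_3(T)\big)$. By (\ref{decay}), its
image under $\iota_a$ is within $Cd_n^{m'/\lambda_u}$ of $\Phi_Tp$. It reaches
$g(w(s_n))$ after a bounded time. Flowing $\Phi_Tp$ for that same time defines
$p_n$ and proves (\ref{offset}). \fin

{\it Proof of Theorem \ref{main}(d).} Let $U$ be an open set meeting
$W^s(\iota_s\Or)$. Assume first (\ref{bunch}). Taking $\nu=\delta_O$ gives
$m/\lambda_s>q_*$. So $m/\lambda_s$ is admissible, by the end of Section
\ref{sec:system}, and then so is some $q<m/\lambda_s$. Apply Lemma
\ref{transfer} with $q'=m'/\lambda_s>q$. By (\ref{f}), the $\pi$-image of
$w_n=g(w(s_n))$ has length $L_n\asymp d_n^\rho$. Then (\ref{offset}) reads
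$|p_n-\iota_aw_n|\le CL_n^{q'}$. By Lemma \ref{cross}, $U$ meets
$W^s(\iota_a\Or)$, which proves (\ref{goal}).

Assume now that there is a homoclinic orbit. By symmetry both separatrices are
homoclinic. For some $i_0$ and all small $s$, we then have
$|f^{i_0}(s)|\asymp|s|^\rho$ and $|(f^{i_0})'(s)|\asymp|s|^{\rho-1}$. Follow
$w(s_n)$ for a fixed number $j$ of turns near the loops. After $i$ turns, the
size of its $\pi$-coordinate and the length of the interval it covers are both
$\asymp d_n^{\rho^i}$. The next turn lasts
$\lambda_u^{-1}\rho^i\ln(1/d_n)+O(1)$. All but a bounded part of it is spent
near the saddle, where distances grow at rate at most $(1+\tau)\lambda_u$, with
$\tau$ as small as we wish. After $j$ turns the distance (\ref{offset}) has thus
become at most $C_jd_n^{\,b}$, where
\[
b=\frac{m'}{\lambda_u}-(1+\tau)\frac{\rho}{1-\rho}.
\]
We can make $b>0$ if $m>\lambda_s/(1-\rho)$. For $F_0$ this means
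$\varepsilon>\gamma^2/[2(\lambda_u-\gamma)]\approx0.388$, so it holds on
${\cal U}$ for $\varepsilon\ge0.4$. Take any admissible $q$, and then $j$ with
$b/\rho^j>q$. Lemma \ref{cross}, with $w_n=g^{ji_0}(w(s_n))$, gives
(\ref{goal}). \fin

Both arguments prove (\ref{goal}) for every transversely stable $\Or$, without
using the sign of $\lambda_\perp$. The first needs only that some
$q<m/\lambda_s$ be admissible.

{\it Proof of Theorem \ref{main}(a,b).} On ${\cal M}_s$, a solution of
$\dot\xi=N\xi$ satisfies $d|\xi|^2/dt\le C|\xi|^2$ uniformly in $\varepsilon$.
If $|\xi(0)|=1$, then on a fixed interval $[0,T]$ its $z$ component is
$O(e^{-2\varepsilon t}+1/\varepsilon)$. It follows that
\begin{equation}
\label{limit}
M_T\to M^\infty_T\oplus0\qquad(\varepsilon\to\infty)
\end{equation}
uniformly on ${\cal T}$, where $M^\infty_t$ is generated by the $(x,y)$ block of
$DF$.

Write $v=(x,y)^T$. For $F_k$ we have $\dot v=(B-k|v|^2)v$, with
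\[
B=\begin{pmatrix}-\alpha&\alpha\\ \beta-z&-1\end{pmatrix},
\]
and the block is $B-k|v|^2-2k\,vv^T$. Its linear equation has the explicit
solution
\[
v(t)\,\exp\Big(-2k\int_0^t|v|^2\,dt'\Big).
\]
For $k=0$ this is the neutral direction known from projective synchronization
\cite{mainieri}. An ergodic $\nu\ne\delta_O$ gives no mass to the $z$ axis,
which is contracted to $O$. By recurrence, the solution above has exponent
$-2k\int|v|^2d\nu$. The trace of the block is $-(\alpha+1)-4k|v|^2$, so the two
exponents of $M^\infty_t$ are
\begin{equation}
\label{exps}
-2k\!\int\!|v|^2d\nu,\qquad-(\alpha+1)-2k\!\int\!|v|^2d\nu .
\end{equation}
For $\delta_O$ the top exponent is $q_*\chi(\delta_O)$.

For $k\ge0$, all exponents of $D\phi_t\oplus M^\infty_t$ are therefore below
$2\chi(\nu)$. The semi-uniform theorem gives $T$ with
$\|D\phi_T\oplus M^\infty_T\|<J_T^2$ on ${\cal T}$. By (\ref{limit}), $q=2$ is
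admissible for all large $\varepsilon$. As $m/\lambda_s>2$ for large
$\varepsilon$, we obtain (\ref{goal}), and hence (b).

If $k>0$, (\ref{exps}) also gives $T$ with $\int\ln\|M^\infty_T\|\,d\mu<0$. By
(\ref{limit}), $\lambda_\perp<0$ for all large $\varepsilon$. This proves (a).
\fin

{\it Proof of Theorem \ref{main}(c).} We first show that polynomial fields with
a homoclinic orbit are dense in ${\cal U}$. This is a form of the structural
instability of the Lorenz attractor \cite{gw}. Let $e$ and $Re$ be the first
points at which the separatrices of $F$ meet $\Sigma$. Let $W$ be a smooth
symmetric field on $\Sigma$, supported in small discs about these points, with
$|W|\le1$ and $W(e)$ a unit vector inside the cone. Let $\Psi_\omega$ be its
flow. A symmetric change of $F$ in two flow boxes gives a smooth family of
fields through $F$ with return maps $g_\omega=\Psi_\omega g$.

The successive crossings $e_j(\omega)=g_\omega^j\Psi_\omega e$ of a separatrix
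satisfy
\[
e'_{j+1}=Dg_\omega\,e'_j+W(e_{j+1}).
\]
The last term is nonzero only if $e_j$ is close to $\Gamma$, where $Dg_\omega$
stretches cone vectors by a large factor. If the discs are small, this term is
thus a small relative error. By induction, $e'_j$ stays in the cone and grows
exponentially, as long as the curves $e_j$, $0<\omega<\omega_0$, avoid $\Gamma$.
But curves tangent to the cones have bounded length. So for every small
$\omega_0$ some $e_j$ crosses $\Gamma$ transversally. Approximate by symmetric
polynomial fields two members of the family, one just before the crossing and
one just after. The segment joining them contains a field with a homoclinic
orbit.

Now consider an open set ${\cal V}\subset{\cal U}$, a compact interval
${\cal E}\subset[0.4,\infty)$, and a periodic orbit $\Or$ continued over
${\cal V}$. Suppose that $\Or$ is transversely stable on
${\cal V}\times{\cal E}$ and that $\iota_s\Or$ has there a continuously varying
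compact local stable manifold. By separability, countably many such triples
cover all transversely stable orbits, for all $F\in{\cal U}$ and
$\varepsilon\ge0.4$.

Let ${\cal V}_n$ consist of the $F\in{\cal V}$ such that, for all
$\varepsilon\in{\cal E}$, every point of this local manifold is at distance less
than $1/n$ from $W^s(\iota_a\Or)$. It is open, because compact pieces of stable
manifolds vary continuously. It is dense in ${\cal V}$, because it contains the
polynomial fields with a homoclinic orbit. Let ${\cal G}$ be the complement of
the union of all the sets ${\cal V}\setminus{\cal V}_n$. Then ${\cal G}$ is
residual, and (\ref{goal}) holds on it for every $\varepsilon\ge0.4$ and every
transversely stable $\Or$. \fin

The measure $\mu$ depends continuously on $F$ \cite{araujo}, so $\lambda_\perp$
is upper semicontinuous in $(F,\varepsilon)$. Suppose that $\lambda_\perp<0$ for
$F_0$ on a compact part of the interval $(0.714,3.061)$, as computed in
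Ref.~\cite{cva}. Then case (c) gives intermingling on all of that part, for
every $F\in{\cal G}$ close enough to $F_0$.

\section{A scaling bound for riddled basins}
\label{sec:scaling}

The passage near the saddle also limits how fast escapes become rare near
${\cal M}_s$. That an embedded equilibrium can spoil transversal stability is
well known \cite{ashwin,brown}. Here it does so at every coupling, and the
effect can be quantified. The next result applies in particular to $F_0$.

\begin{theorem}
\label{escape}
Let $F\in{\cal U}$ and $\varepsilon\ge0$. There is $r_1>0$ with the following
properties.

(i) Let $G\subset\mathbb R^3$ be an open set meeting ${\cal A}$. For every unit
vector $e$ outside one plane, and all small $l>0$, the points $P\in G$ for which
the orbit of $(P,\xi=le)$ reaches $|\xi|\ge r_1$ have volume at least $cl$,
where $c=c(G,e)>0$.

(ii) If $\lambda_\perp<0$, every open set meeting ${\cal B}_s$ contains an open
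set of orbits that come within any prescribed distance of $\iota_s{\cal A}$ and
later reach $|\xi|\ge r_1$.
\end{theorem}

{\it Proof.} By (\ref{pass}), a point near $p_*$ with $|u_s|<|u_a|$ later has
$|u_a|\ge cr_0$. Since $u_a=0$ on ${\cal M}_s$, it then has $|\xi|\ge r_1$, with
$r_1$ independent of $p_*$.

(i) By (L2), $G$ contains a point $P_0$ of the stable manifold of $O$. Take
$p_*$ on the orbit of $\iota_sP_0$, and pull $u_s,u_a$ back by the flow to a
neighborhood of $\iota_sP_0$. Their differentials are nonzero, $u_s$ is even in
$\xi$, and $u_a$ is odd. Hence $\partial_Pu_s\ne0$, and
$u_a=n(P)\cdot\xi+O(|\xi|^2)$ with $n(P_0)\ne0$. If $n(P_0)\cdot e\ne0$, then
$|u_a(P,le)|\ge cl$ on a fixed neighborhood of $P_0$. So $|u_s|<|u_a|$ on a slab
of thickness $\asymp l$.

(ii) By Lemma \ref{basin}, the open set meets $W^s(\iota_s\Or)$. By the
inclination lemma, its images contain points with $u_s=0$ arbitrarily near a
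point $p_*$ on the orbit of $\iota_sw(0)$. Being open, they also contain such
points with $|u_s|<|u_a|$. \fin

Thus the synchronized and antisynchronized attractors are never Lyapunov stable.
The range of strong stability left open in Ref.~\cite{cva} does not exist,
whatever the periodic orbits do. Moreover, if the escaping fraction scales as
$l^\eta$, then
\[
\eta\le1 .
\]
The diffusion estimate $\eta=|\lambda_\perp|/D$ of Ref.~\cite{ott}, where $D$ is
the diffusion coefficient of $\ln|\xi|$, therefore fails for this fraction
whenever it exceeds one. Reference \cite{cva} reports an exponent that stays
near one for $0.75<\varepsilon<2$, in disagreement with that estimate. Theorem
\ref{escape} suggests the saddle as the cause. It does not prove this, because
the fraction measured there excludes orbits that escape and later resynchronize.

\section{Conclusions and final remarks}

We have proved that the explicit polynomial system (\ref{Fk}), (\ref{coupled})
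has intermingled basins for every small $k>0$ and all large $\varepsilon$. For
the classical system at strong coupling, and for generic nearby systems at every
$\varepsilon\ge0.4$, the list of conditions tested in Ref.~\cite{cva} reduces to
$\lambda_\perp<0$, and this condition is sufficient. No transversely unstable
periodic orbit needs to be found, and no assumption about other attractors is
made.

Three questions remain. For $F_0$ itself the sign of $\lambda_\perp$ is known
only numerically, and (\ref{exps}) shows that $k=0$ is exactly the marginal case
at strong coupling. For $F_0$ at moderate coupling, $\lambda_\perp<0$ gives the
local riddling of Theorem \ref{escape}(ii), but our proof of intermingling also
needs (\ref{bunch}), which we have not verified there. That condition amounts to
the finite-time inequality (\ref{adm}) with $q=m/\lambda_s$, so it is open to a
computer-assisted check. Finally, we have not shown that the two basins together
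have full volume.

\end{document}
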